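\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}

\newcommand{\A}{\mathcal{A}}
\newcommand{\dhad}{\operatorname{domhad}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Finding Dominating Complete Minors in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the complexity of testing for a dominating
$K_t$-model, the strengthening of a complete minor introduced by Illingworth
and Wood. Ordinary $K_t$-minors can be detected in polynomial time for every
fixed $t$. We prove that detecting dominating $K_t$-models is NP-complete for
every fixed $t\geq 4$, the cases $t\leq 3$ being trivial. In fact, it is NP-hard
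to tell a graph with a dominating $K_t$-model from a graph with no dominating
$K_4$-model. Hence the dominating Hadwiger number cannot be approximated within
any function of its value unless $\mathrm{P}=\mathrm{NP}$, and the absence of a
large model has no efficiently checkable certificate, even a rough one, unless
$\mathrm{NP}=\mathrm{coNP}$. We then find the exact exponent of this gap
problem on $n$-vertex graphs. It can be solved in time
$2^{O(n^{1/(t-3)}\log^2 n)}$ but, under the Exponential-Time Hypothesis, not in
time $2^{o(n^{1/(t-3)})}$. Under the same hypothesis it has no polynomial-time
algorithm for $t=\log n/(4\log\log n)$, whereas linear time suffices once
$t>3+\log n$.
\end{abstract}

\section{Introduction}

Complete minors are among the basic measures of how complicated a graph is.
A graph has a $K_t$-minor when it contains $t$ disjoint connected sets, any two
of which are joined by an edge. Illingworth and Wood~\cite{IW} observed that
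several classical arguments produce more than this. The sets they construct can
be ordered so that \emph{every} vertex of a later set has a neighbor in each
earlier set. Such a sequence is called a \emph{dominating $K_t$-model}, and the
largest $t$ for which one exists is the \emph{dominating Hadwiger number} of the
graph.

This notion has been studied intensively. Graphs with no dominating $K_4$-model
are $2$-degenerate~\cite{IW}. Graphs with no dominating $K_5$-model are
$4$-colorable~\cite{D4CT}, which strengthens the Four Color Theorem. Average
degree $O(t\log^2t)$ forces a dominating $K_t$-model~\cite{GNTT}. The dominating
version of Hadwiger's conjecture holds for $2K_2$-free graphs~\cite{ST}, but
fails in general~\cite{IS}, and odd variants have been considered as
well~\cite{KWY}.

These results raise the question of whether dominating models can be
\emph{found}. For ordinary minors, the answer is one of the main outcomes of the
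Graph Minors series: for each fixed $t$, the presence of a $K_t$-minor can be
tested in polynomial time~\cite{RS}. The same is true of subdivisions of
$K_t$~\cite{GKMW}. Both algorithms rely on a structure theory which, as noted
in~\cite{GNTT}, is not available for dominating models. One obstacle is that
subdividing every edge of a graph destroys all its dominating $K_4$-models,
while keeping all its minors~\cite{IW}. For $t\leq3$, dominating models exist
exactly when ordinary ones do. To our knowledge, the complexity of the test has
remained open for every $t\geq4$.

In this work, we settle it for all $t$. We first reformulate the case $t=4$ in
terms of \emph{dominated cycles}. We then show that for every fixed $t\geq 4$,
it is NP-hard to distinguish graphs with a dominating $K_t$-model from graphs
with no dominating $K_4$-model (Theorem~\ref{thm:hard}). The reduction is
recursive. It replaces edges by gadgets that can carry a part of the model when
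an instance of \textsc{Set Splitting} has a solution, and that no dominated
cycle can enter otherwise. Consequently, unless $\mathrm{NP}=\mathrm{coNP}$,
dominating models admit no structure theorem whose outcome is both efficiently
checkable and roughly sufficient to exclude a large model
(Corollary~\ref{cor:structure}). We also derive lower bounds from the
Exponential-Time Hypothesis (Theorem~\ref{thm:eth}), and give algorithms that
nearly match them (Theorems~\ref{thm:subexp} and~\ref{thm:linear}).

\medskip\noindent\textbf{Related works on other containment relations.}
Hardness for a fixed pattern is known for contractions~\cite{BV} and for induced
minors~\cite{FKMP,KL}. In both cases the hard patterns are not complete graphs,
since for complete patterns these problems reduce to minor testing. When $t$ is
part of the input, testing for a $K_t$-minor is NP-complete~\cite{Eppstein}, and
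the largest complete minor can be approximated within a factor
$O(\sqrt n)$~\cite{ALW}. The use of \textsc{Set Splitting} to make disjoint
connected sets compete for vertices goes back to Brouwer and Veldman~\cite{BV},
and encoding a choice by two parallel paths is a standard device. The fact that
vertices of degree two obstruct dominating $K_4$-models comes from~\cite{IW}. It
serves as the base case of our recursion.

\section{Dominating models}

\subsection{Preliminaries}

Graphs are finite, simple and undirected. Unless stated otherwise, $n$ and $m$
denote the numbers of vertices and edges of $G$. We write $[j]$ for
$\{1,\dots,j\}$, and $\log$ for the logarithm in base $2$. A set of vertices is
\emph{connected} if it is non-empty and induces a connected subgraph. A set $D$
\emph{dominates} a set $B$ if they are disjoint and each vertex of $B$ has a
neighbor in $D$.

A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex
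of degree at most $d$. Such a graph has at most $d(n-1)$ edges. The least such
$d$ is the \emph{degeneracy}, and it can be computed in linear time~\cite{MB}.
The \emph{cycle rank} of a graph is its number of edges, minus its number of
vertices, plus its number of components.

We use the Exponential-Time Hypothesis (ETH) through the following
consequence~\cite{IPZ}: \textsc{3-SAT} cannot be solved in time $2^{o(s)}$,
where $s$ is the number of variables plus the number of clauses.

\begin{definition}[Dominating model~\cite{IW}]
A \emph{dominating $K_t$-model} in $G$ is a sequence $(T_1,\dots,T_t)$ of
pairwise disjoint connected sets such that $T_i$ dominates $T_j$ whenever $i<j$.
The \emph{dominating Hadwiger number} $\dhad(G)$ is the largest $t$ for which
$G$ has such a model.
\end{definition}

Any subsequence of a dominating model is again a dominating model. For each
fixed $t\geq 1$, we are interested in the following problem.

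\begin{mdframed}[nobreak=true]
\textsc{Dominating $K_t$-Model}\\
\textbf{Input:} A graph $G$\\
\textbf{Question:} Is $\dhad(G)\geq t$?
\end{mdframed}

This problem belongs to NP, and trying all assignments of vertices to sets
solves it in time $(t+1)^nn^{O(1)}$. For $t=1,2,3$, it asks whether $G$ has a
vertex, an edge or a cycle, respectively~\cite[Observation~1]{IW}. For $t\geq4$,
we also consider its restriction to instances with a large gap.

\begin{mdframed}[nobreak=true]
\textsc{$t$-Gap Dominating Model}\\
\textbf{Input:} A graph $G$ such that $\dhad(G)\geq t$ or $\dhad(G)\leq3$\\
\textbf{Question:} Is $\dhad(G)\geq t$?
\end{mdframed}

The two problems coincide when $t=4$.

\subsection{Dominated cycles and universal vertices}

\begin{definition}[Dominated cycle]
A cycle $C$ of $G$ is \emph{dominated} if some connected set dominates $V(C)$.
\end{definition}

Equivalently, some component of $G-V(C)$ dominates $V(C)$, so this property can
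be checked in polynomial time. The following reformulation is implicit
in~\cite{IW}.

\begin{prop}\label{prop:cycle}
A graph has a dominating $K_4$-model if and only if it has a dominated cycle.
\end{prop}

\begin{proof}
If $D$ is connected and dominates a cycle $C$, and $yy'$ is an edge of $C$, then
$(D,\,V(C)\setminus\{y,y'\},\,\{y'\},\,\{y\})$ is a dominating $K_4$-model.

Conversely, let $(T_1,T_2,T_3,T_4)$ be such a model. Take $y\in T_4$ and a
neighbor $y'\in T_3$ of $y$. Both have a neighbor in the connected set $T_2$, so
$T_2\cup\{y,y'\}$ contains a cycle. This cycle is dominated by $T_1$.
\end{proof}

\begin{prop}\label{prop:apex}
Adding to $G$ a vertex adjacent to all its vertices increases $\dhad(G)$ by
exactly one.
\end{prop}

\begin{proof}
The new vertex, as a singleton, can be put in front of any dominating model of
$G$. Conversely, it lies in at most one set of a dominating model of the new
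graph, and discarding that set leaves a dominating model of $G$.
\end{proof}

\section{NP-hardness of finding dominating models}

We reduce from the following problem~\cite{GJ}.

\begin{mdframed}[nobreak=true]
\textsc{Set Splitting}\\
\textbf{Input:} A finite set $X$ and a family $\A$ of non-empty subsets of $X$\\
\textbf{Question:} Is there a map $\chi:X\to\{0,1\}$ that takes both values on
every $A\in\A$?
\end{mdframed}

We call such a map a \emph{split}. The \emph{size} of the instance is
$s=|X|+\sum_{A\in\A}|A|$.

Recall the usual reduction from \textsc{3-SAT}. The elements are the literals
and one extra element $f$. The sets are the pairs $\{x,\neg x\}$, and the clauses
with $f$ added. Declaring a literal true when its value differs from that of $f$
shows that a split exists exactly when the formula is satisfiable. Therefore
\textsc{Set Splitting} is NP-complete, and under ETH it cannot be solved in time
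$2^{o(s)}$.

For the rest of this section, fix an instance with $X=[h]$ and
$\A\neq\emptyset$.

\subsection{Links}

Our gadget is called a \emph{link}. It has a \emph{level} $j\geq1$, and it is
\emph{attached} to a tuple $(u;p_1,\dots,p_j)$ of distinct vertices of an
existing graph. These vertices are its \emph{attachments}, and $u$ is its
\emph{client}. The vertices that the link adds to the graph form its
\emph{interior}. One should think of $p_i$ as a vertex already known to lie in
$T_i$. The purpose of the link is then to give $u$ a neighbor in $T_j$.

A link of level $1$ consists of one new vertex, adjacent to $u$ and $p_1$.

A link of level $j\geq2$ is built in two steps. We first add its \emph{spine},
made of the following parts.
\begin{itemize}
\item For each $x\in X$, a cycle $Z_x$ called a \emph{diamond}. It is the union
of two paths with common ends $a_x$ and $b_x$, called \emph{branches}:
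\[
B_{x,\sigma}=\big(a_x,\ g_{x,\sigma},\ \ell^{1}_{x,\sigma},\ \dots,\
\ell^{j-1}_{x,\sigma},\ b_x\big),\qquad \sigma\in\{0,1\}.
\]
\item A path on vertices $c_{A,\sigma}$, one for each $A\in\A$ and
$\sigma\in\{0,1\}$, in an arbitrary order. We call its first vertex $c_{\rm in}$
and its last vertex $c_{\rm out}$.
\item The edges $b_xa_{x+1}$ for $x<h$, and the edge $b_hc_{\rm in}$.
\end{itemize}
The spine is joined to the attachments by the two edges $ua_1$ and
$c_{\rm out}p_j$. It is thus a chain of diamonds followed by a path, running
from $u$ to $p_j$.

The vertices $g_{x,\sigma}$ and $c_{A,\sigma}$ are called \emph{checkers}. Each
checker has a \emph{list} of branches:
\[
L(g_{x,\sigma})=\{B_{x,1-\sigma}\},\qquad
L(c_{A,\sigma})=\{B_{x,\sigma}\mid x\in A\}.
\]
In the second step, we recursively attach the following \emph{sublinks}, for
every level $i\in[j-1]$.
\begin{itemize}
\item[(L1)] For each spine vertex $w$ that is not a checker, a link of level $i$
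attached to $(w;p_1,\dots,p_i)$.
\item[(L2)] For each checker $c$ and each $B_{x,\sigma}\in L(c)$, a link of
level $i$ attached to $(c;\ell^1_{x,\sigma},\dots,\ell^i_{x,\sigma})$.
\end{itemize}
The interior of the link is the disjoint union of its spine and of the interiors
of its sublinks.

Let $G$ be obtained from a graph $G_0$ by attaching links to tuples of vertices
of $G_0$. By the \emph{links of $G$}, we mean these links together with all
those created in the recursion. They have the following properties, which are
immediate from the construction.
\begin{itemize}
\item[(P1)] Every edge leaving the interior of a link ends at one of its
attachments.
\item[(P2)] In a link of level $j\geq 2$, every edge leaving the spine is
$ua_1$, is $c_{\rm out}p_j$, or ends in the interior of a sublink.
\item[(P3)] A checker $c$ of a link has exactly two neighbors outside the
interiors of the sublinks. Its other neighbors lie in the sublinks of type (L2)
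whose client is $c$.
\end{itemize}

We first show that a split allows every link to serve its purpose.

\begin{lemma}\label{lem:yes}
Suppose that $(X,\A)$ has a split, and consider a link of level $j$ attached to
$(u;p_1,\dots,p_j)$. Then some of its interior vertices can be given colors in
$[j]$ so that:
\begin{itemize}
\item[(a)] every vertex of color $i$ has a neighbor of color $i'$, for each
$i'<i$;
\item[(b)] every vertex of color $i$ is joined to $p_i$ by a path whose
vertices, apart from $p_i$, all have color $i$;
\item[(c)] the vertices of color $j$ are those of a path with one end adjacent
to $u$ and the other adjacent to $p_j$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=1$, give color $1$ to the only interior vertex.
Now let $j\geq2$, and let $\chi$ be a split. Call the branches $B_{x,\chi(x)}$
\emph{free}.

\medskip\noindent\textbf{The coloring.}
Let $P$ be the path of the spine from $a_1$ to $c_{\rm out}$ that takes the
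non-free branch of each diamond. Give color $j$ to its vertices. For each
$x\in X$ and $i\in[j-1]$, give color $i$ to $\ell^i_{x,\chi(x)}$.

Every checker on $P$ has a free branch in its list. For $g_{x,1-\chi(x)}$ this
is $B_{x,\chi(x)}$, and for $c_{A,\sigma}$ it holds because $\chi$ takes the
value $\sigma$ on $A$. We select the following sublinks:
\begin{itemize}
\item for each vertex of $P$ that is not a checker, its sublinks of type (L1),
of all levels;
\item for each checker $c$ on $P$, its sublinks of type (L2), of all levels, for
one free branch of $L(c)$;
\item for each vertex $\ell^i_{x,\chi(x)}$, its sublinks of type (L1) of levels
$1,\dots,i$.
\end{itemize}
We color the interior of each selected sublink by induction.

\medskip\noindent\textbf{Verification.}
Sublinks only use colors below $j$, so (c) holds with the path $P$.

Property (a) holds inside the selected sublinks by induction. A spine vertex of
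color $i$ is the client of a selected sublink of each level $i'<i$. By (c) for
that sublink, it has a neighbor of color $i'$.

Property (b) is clear for color $j$, and it holds by induction inside the
selected sublinks of type (L1). The vertex $\ell^i_{x,\chi(x)}$ is the client of
a selected sublink attached to $(\ell^i_{x,\chi(x)};p_1,\dots,p_i)$. By (c) for
that sublink, it is joined to $p_i$ through color $i$. Finally, a vertex of
color $i$ in a selected sublink of type (L2) is joined through color $i$ to some
$\ell^i_{x,\chi(x)}$, by induction, and from there to $p_i$.
\end{proof}

Without a split, on the other hand, links are of no use even for a dominating
$K_4$-model.

\begin{lemma}\label{lem:no}
Suppose that $(X,\A)$ has no split, and let $G$ be obtained from a graph $G_0$
by attaching links to tuples of vertices of $G_0$. Then no dominated cycle of
$G$ meets the interior of a link.
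\end{lemma}

\begin{proof}
Suppose that a cycle $C$, dominated by a connected set $D$, meets the interior
of some link. Among all such links of $G$, choose one of minimum level $j$. Each
vertex of $C$ has two neighbors on $C$ and one in $D$, while the interior vertex
of a link of level $1$ has degree two. Hence $j\geq2$. By minimality, $C$ avoids
the interiors of the sublinks, so it meets the spine.

\medskip\noindent
\textbf{Claim.} The cycle $C$ contains a checker $c$ of this spine, together
with every branch in $L(c)$.

\smallskip\noindent\textbf{Proof of Claim.}
If $C$ lies in the spine, then it is a diamond $Z_x$, and we take $c=g_{x,0}$.

Otherwise, by (P2), $C$ contains a path of the spine from $a_1$ to
$c_{\rm out}$. This path contains every $c_{A,\sigma}$, and it takes one branch
of each diamond. Define $\chi(x)$ so that the branch it takes in $Z_x$ is
$B_{x,1-\chi(x)}$. Since $\chi$ is not a split, there are $A\in\A$ and
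$\sigma\in\{0,1\}$ such that $\chi(x)=1-\sigma$ for all $x\in A$. Then $C$
contains $B_{x,\sigma}$ for all $x\in A$, and we take $c=c_{A,\sigma}$. This
proves the Claim.

\medskip
Since $C$ avoids the sublinks, (P3) shows that the two neighbors of $c$ outside
the sublinks are its neighbors on $C$. The neighbor of $c$ in $D$ therefore lies
in the interior of a sublink $\Lambda$ attached to
$(c;\ell^1_{x,\sigma},\dots,\ell^i_{x,\sigma})$, for some
$B_{x,\sigma}\in L(c)$. By the Claim, all attachments of $\Lambda$ are on $C$.
As $D$ is connected and disjoint from $C$, (P1) implies that $D$ is contained in
the interior of $\Lambda$.

Now $a_x$ is on $C$, and it is neither an attachment nor an interior vertex of
$\Lambda$. By (P1) again, it has no neighbor in $D$, a contradiction.
\end{proof}

\subsection{Hardness of distinguishing $K_t$ from no $K_4$}

Let $t\geq4$. To build the graph $G_t$, start from the vertices
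$p_1,\dots,p_{t-3},y,y'$ and the single edge $yy'$. Then attach:
\begin{itemize}
\item[(G1)] for all $1\leq i<k\leq t-3$, a link of level $i$ to
$(p_k;p_1,\dots,p_i)$;
\item[(G2)] for all $i\in[t-3]$ and $w\in\{y,y'\}$, a link of level $i$ to
$(w;p_1,\dots,p_i)$;
\item[(G3)] one link of level $t-2$ to $(y;p_1,\dots,p_{t-3},y')$.
\end{itemize}

\begin{prop}\label{prop:Gt}
The graph $G_t$ is $2$-degenerate, has at most $2t(2ts)^{t-3}$ vertices, and can
be built in time polynomial in its size. If $(X,\A)$ has a split, then
$\dhad(G_t)\geq t$. Otherwise, $\dhad(G_t)\leq3$.
\end{prop}

\begin{proof}
\textbf{Size.}
Let $N_j$ be the number of interior vertices of a link of level $j$, and let
$Q_j=1+N_1+\dots+N_j$, so that $Q_1=2$. Take $2\leq j\leq t-2$. The spine of a
link of level $j$ has $2h(j+1)+2|\A|$ vertices. For each $i<j$, the link has
$2h(j+1)+2\sum_{A\in\A}|A|$ sublinks of level $i$. Both numbers are at most
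$2(t-1)s$. Therefore $N_j\leq2(t-1)s\,Q_{j-1}$, which gives
$Q_j\leq 2ts\,Q_{j-1}$.

We started from $t-1$ vertices and attached at most $t-1$ links of each level.
Hence $G_t$ has at most $(t-1)Q_{t-2}\leq 2t(2ts)^{t-3}$ vertices. The recursive
definition builds it in time polynomial in its size.

\medskip\noindent\textbf{Degeneracy.}
Suppose that $H$ is a non-empty subgraph of minimum degree at least three. The
starting graph has one edge, so $H$ meets the interior of some link. Choose such
a link of minimum level. Its level is at least two, and $H$ avoids its sublinks.
Outside the sublinks, each spine vertex other than the $a_x$ and $b_x$ has only
two neighbors, so it is not in $H$. But then each $a_x$ and each $b_x$ has at
most one neighbor in $H$. Thus $H$ avoids the link, a contradiction.

\medskip\noindent\textbf{A split gives $\dhad(G_t)\geq t$.}
Color each link of (G1)--(G3) using Lemma~\ref{lem:yes}. For $i\in[t-3]$, let
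$T_i$ consist of $p_i$ and all vertices of color $i$. Let $T_{t-2}$ be the set
of vertices of color $t-2$, all of which lie in the link (G3). Finally, let
$T_{t-1}=\{y'\}$ and $T_t=\{y\}$.

These sets are disjoint. They are connected, by (b) for $i\leq t-3$ and by (c)
for $i=t-2$. By (a), each colored vertex has a neighbor in every earlier set.
The same holds for $p_k$, by (c) applied to the links (G1). By (c) applied to
the links (G2) and (G3), both $y$ and $y'$ have neighbors in each of
$T_1,\dots,T_{t-2}$. Since $y$ is adjacent to $y'$, the sequence
$(T_1,\dots,T_t)$ is a dominating $K_t$-model.

\medskip\noindent\textbf{No split gives $\dhad(G_t)\leq3$.}
The starting graph has no cycle, so every cycle of $G_t$ meets the interior of a
link. By Lemma~\ref{lem:no}, no cycle is dominated, and
Proposition~\ref{prop:cycle} concludes.
\end{proof}

For fixed $t$, the graph $G_t$ has polynomial size. This proves our main result.

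\begin{thm}\label{thm:hard}
For every fixed $t\geq4$, \textsc{$t$-Gap Dominating Model} is NP-hard, even on
$2$-degenerate graphs. In particular, \textsc{Dominating $K_t$-Model} is
NP-complete for every $t\geq4$, while it is solvable in linear time for
$t\leq3$.
\end{thm}

Since $t$ is arbitrary, we obtain the following.

\begin{corol}\label{cor:structure}
Let $f:\mathbb{N}\to\mathbb{N}$ be any function, and let $t\geq 4$.
\begin{itemize}
\item[1.] Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm
computes, for every graph $G$, an integer $r\geq0$ with
$r\leq\dhad(G)\leq f(r)$.
\item[2.] Unless $\mathrm{NP}=\mathrm{coNP}$, no graph class whose recognition
problem is in NP contains all graphs with $\dhad(G)\leq3$ and no graph with
$\dhad(G)\geq t$.
\end{itemize}
\end{corol}

\begin{proof}
For Point 1, take $t'\geq4$ larger than $f(0),\dots,f(3)$. On $G_{t'}$, such an
algorithm returns $r\geq4$ exactly when $(X,\A)$ has a split. For Point 2, the
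graph $G_t$ belongs to such a class exactly when $(X,\A)$ has no split. This
would put the complement of \textsc{Set Splitting} in NP.
\end{proof}

\subsection{Lower bounds under ETH}

Keeping track of the size of $G_t$ gives quantitative bounds, including one in
which $t$ grows with $n$.

\begin{thm}\label{thm:eth}
Assuming ETH, the following hold.
\begin{itemize}
\item[1.] For every fixed $t\geq4$, \textsc{$t$-Gap Dominating Model} cannot be
solved in time $2^{o(n^{1/(t-3)})}$.
\item[2.] For every fixed $t\geq4$, \textsc{Dominating $K_t$-Model} cannot be
solved in time $2^{o(n)}$.
\item[3.] No polynomial-time algorithm distinguishes, for all large $n$, graphs
with $\dhad(G)\leq3$ from graphs with $\dhad(G)\geq\log n/(4\log\log n)$. This
holds even for $2$-degenerate graphs.
\end{itemize}
\end{thm}

\begin{proof}
In each case, an algorithm would solve \textsc{Set Splitting} in time
$2^{o(s)}$.

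For Point 1, it suffices to note that $G_t$ has $O(s^{t-3})$ vertices.

For Point 2, add $t-4$ universal vertices to $G_4$, one after the other. The
result has $O(s)$ vertices. By Proposition~\ref{prop:apex}, it has a dominating
$K_t$-model exactly when $(X,\A)$ has a split.

For Point 3, assume that $s$ is large and let $t=\lceil\sqrt s\,\rceil$. Then
$2ts\leq t^4$, so $G_t$ has at most $t^{4t}$ vertices. Add isolated vertices
until there are exactly $n=t^{4t}$. We have $\log n=4t\log t$ and
$\log\log n\geq\log t$, hence $\log n/(4\log\log n)\leq t$. The algorithm
therefore decides whether $(X,\A)$ has a split. Its running time, like that of
the construction, is $n^{O(1)}=2^{O(\sqrt s\log s)}$.
\end{proof}

\section{On edge counts, degeneracy, and short dominated cycles}

The size of $G_t$ is multiplied by about $s$ at each level. We now show that
such growth is unavoidable: if a dominating model grows slowly at some level,
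then the graph has a short dominated cycle.

Throughout this section, $(T_1,\dots,T_t)$ is a dominating model in $G$. For
$j\in[t]$, we write
\[
U_j=T_j\cup\dots\cup T_t,\qquad u_j=|U_j|,\qquad r_j=\sum_{i=j}^t(u_i-1).
\]

\begin{lemma}\label{lem:edges}
The graph $G[U_j]$ is connected and has at least $r_j$ edges. If $j<t$, its
cycle rank is at least $r_{j+1}$.
\end{lemma}

\begin{proof}
The graph is connected because $T_j$ is connected and dominates the rest of
$U_j$. The sets $T_j,\dots,T_t$ contain at least $u_j-(t-j+1)$ edges in total.
Moreover, for $i>j$, each vertex of $T_i$ sends at least $i-j$ edges to
$T_j\cup\dots\cup T_{i-1}$. This accounts for
\[
\sum_{i>j}(i-j)|T_i|=\sum_{i>j}u_i
\]
further edges. The two counts add up to $r_j$. The cycle rank is then at least
$r_j-(u_j-1)=r_{j+1}$.
\end{proof}

\paragraph{Degeneracy.}
In a sparse graph, the numbers $r_j$ must grow geometrically as $j$ decreases.

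\begin{prop}\label{prop:degeneracy}
Let $G$ be a $d$-degenerate graph with $m\geq1$ edges, where $d\geq2$. Then
\[
\dhad(G)\ \leq\ 2+\frac{\ln m}{\ln\frac{d}{d-1}}\ \leq\ 2+d\ln m .
\]
In particular, if $G$ is $2$-degenerate, then $\dhad(G)\leq3+\log n$.
\end{prop}

\begin{proof}
Let $t=\dhad(G)\geq2$. For $j<t$, Lemma~\ref{lem:edges} and degeneracy give
\[
r_j\leq d(u_j-1)=d(r_j-r_{j+1}),
\qquad\text{that is,}\qquad r_j\geq\tfrac{d}{d-1}\,r_{j+1}.
\]
Since $r_{t-1}\geq1$ and $r_1\leq m$, we get $(d/(d-1))^{t-2}\leq m$. The second
inequality follows from $\ln\frac{d}{d-1}\geq\frac1d$, and the last statement
from $m\leq2n$.
\end{proof}

\paragraph{Short cycles.}
The next lemma is standard, and sharper forms are known~\cite{BS}. We include a
proof of the version we need.

\begin{lemma}\label{lem:girth}
A graph with $N$ vertices and cycle rank at least $\rho\geq1$ has a cycle of
length at most $(N/\rho+1)(2\log N+2)$.
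\end{lemma}

\begin{proof}
Let $\lambda=\lfloor N/\rho\rfloor+1$. As long as possible, delete either a
vertex of degree at most one, or a path on $\lambda$ vertices that all have
degree two in the current graph. The first operation preserves the cycle rank.
The second lowers it by at most one, since it amounts to deleting one edge and
then repeating the first operation. The second operation is used at most
$N/\lambda<\rho$ times. We thus end with a non-empty graph of minimum degree at
least two, with no path on $\lambda$ vertices of degree two.

If one of its components is a cycle, that cycle has length less than $\lambda$.
Otherwise, suppress the vertices of degree two. We obtain a multigraph of
minimum degree at least three, each edge of which stands for at most $\lambda$
original edges. Let $\gamma$ be its girth, counting loops and pairs of parallel
edges as cycles. A ball of radius $\lfloor(\gamma-1)/2\rfloor$ contains at least
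$2^{\lfloor(\gamma-1)/2\rfloor}$ vertices, so $\gamma\leq2\log N+2$. A shortest
cycle of the multigraph yields the required cycle.
\end{proof}

\begin{prop}\label{prop:short}
If $\dhad(G)\geq t\geq4$, then $G$ has a dominated cycle of length at most
$6\,n^{1/(t-3)}(\log n+1)$.
\end{prop}

\begin{proof}
The $t-3$ ratios $u_j/u_{j+1}$, for $2\leq j\leq t-2$, have product
$u_2/u_{t-1}\leq n$. Choose $j$ in this range such that $q=u_j/u_{j+1}$ is at
most $n^{1/(t-3)}$.

We have $u_{j+1}\geq2$. By Lemma~\ref{lem:edges}, the cycle rank of $G[U_j]$ is
at least $u_{j+1}-1\geq u_{j+1}/2$. By Lemma~\ref{lem:girth}, $G[U_j]$ has a
cycle of length at most
\[
(2q+1)(2\log n+2)\leq6q(\log n+1).
\]
Since $j\geq2$, this cycle is dominated by $T_1$.
\end{proof}

\section{Algorithms for the gap problem}

Proposition~\ref{prop:short} leads to an algorithm that matches Point 1 of
Theorem~\ref{thm:eth}, up to a factor $\log^2n$ in the exponent.

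\begin{thm}\label{thm:subexp}
Given $G$ and $t\geq4$, one can in time $2^{O(n^{1/(t-3)}\log^2n)}$ either find
a dominating $K_4$-model in $G$, or correctly report that $\dhad(G)<t$. In
particular, \textsc{$t$-Gap Dominating Model} can be solved within this time.
\end{thm}

\begin{proof}
Let $k=\lfloor6\,n^{1/(t-3)}(\log n+1)\rfloor$. Enumerate the at most $kn^k$
cycles of length at most $k$, and test each of them for being dominated. A
dominated cycle yields a dominating $K_4$-model by Proposition~\ref{prop:cycle}.
If none is found, then $\dhad(G)<t$ by Proposition~\ref{prop:short}.
\end{proof}

When the gap is logarithmic, the degeneracy alone gives the answer. To show
this, we use two known results.
\begin{itemize}
\item[(R1)] Every graph of minimum degree at least three has a dominating
$K_4$-model~\cite{IW}.
\item[(R2)] There is an absolute constant $\kappa\geq1$ such that, for every
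$t\geq2$, every graph of average degree at least $\kappa t(\log t)^2$ has a
dominating $K_t$-model~\cite{GNTT}.
\end{itemize}

\begin{thm}\label{thm:linear}
Each of the following can be done in linear time.
\begin{itemize}
\item[1.] Distinguishing graphs with $\dhad(G)\leq3$ from graphs with
$\dhad(G)>3+\log n$.
\item[2.] Computing an integer $r$ with $r\leq\dhad(G)\leq O(r\log^3n)$. If $G$
is $2$-degenerate, the upper bound improves to $O(r\log n)$.
\end{itemize}
\end{thm}

\begin{proof}
Compute the degeneracy $d$ of $G$. If $d\leq1$, then $G$ is a forest and
$\dhad(G)\leq2$ is read off directly. So assume $d\geq2$. Then $G$ has a cycle,
so $\dhad(G)\geq3$, and $G$ has a subgraph of minimum degree at least $d$.

For Point 1, if $d\geq3$ then $\dhad(G)\geq4$ by (R1). If $d=2$, then
$\dhad(G)\leq3+\log n$ by Proposition~\ref{prop:degeneracy}.

For Point 2, let $r=\max\{3,\lfloor d/(\kappa\log^2d)\rfloor\}$. If $r>3$, then
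$r\leq d$ and $\kappa r(\log r)^2\leq d$, so $r\leq\dhad(G)$ by (R2). Moreover
$d=O(r\log^2d)$. Proposition~\ref{prop:degeneracy} now gives
$\dhad(G)=O(r\log^2d\,\log n)$, which implies both bounds.
\end{proof}

\begin{remark}
On $2$-degenerate graphs, Theorem~\ref{thm:linear} estimates the dominating
Hadwiger number within a factor $O(\log n)$. By Point 3 of
Theorem~\ref{thm:eth}, no polynomial-time algorithm achieves a factor
$o(\log n/\log\log n)$ on these graphs, unless ETH fails.
\end{remark}

\section{Conclusion and discussion}

We have shown that dominating $K_t$-models are NP-hard to detect for every
$t\geq4$, that is, as soon as they differ from ordinary complete minors. The
problem stays hard when the absence of a dominating $K_4$-model is opposed to
the presence of a dominating $K_t$-model. Under ETH, the complexity of this gap
problem is $2^{n^{1/(t-3)+o(1)}}$ for each fixed $t$.

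Several questions remain. Our bounds on the gap that can be handled in
polynomial time differ by a factor $O(\log\log n)$. On general graphs, the best
approximation ratio lies, under ETH, between the orders $\log n/\log\log n$ and
$\log^3n$. It would also be interesting to know the right exponent for
distinguishing a dominating $K_t$-model from the absence of a dominating
$K_r$-model when $4<r<t$. Finally, our graphs are sparse but are not drawn from
a proper minor-closed class, and we leave open the complexity of
\textsc{Dominating $K_4$-Model} on planar graphs.

\end{document}
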